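# Sparse spanners with tiny diameter from one tree contraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Solomon proved that any $n$ points in $\mathbb R^d$ have a $(1+\varepsilon)$-spanner with hop-diameter $k$ and $O(n\alpha_k(n))$ edges, computable in $O(n\log n)$ time, with constants independent of $k$. We give a short proof. The core of the theorem is a statement about trees, previously proved by a double recursion on subtrees and on $k$. We instead contract the tree once and link each level of the contraction to one earlier level. The edge count is then a geometric series that does not involve $k$, plus the cost of the links from the first level. The tree argument is self-contained, and the geometric step uses only the well-separated pair decomposition.

## 1. Results and background

Write $F^{(s)}$ for the $s$-th iterate of $F$. As in [AS, So], let $A_0(x)=2x$ and $B_0(x)=x^2$, and for $h\ge1$ define
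$$A_h(s)=A_{h-1}^{(s)}(1),\qquad B_h(s)=B_{h-1}^{(s)}(2),$$
$$\alpha_{2h}(n)=\min\{s\ge0:A_h(s)\ge n\},\qquad \alpha_{2h+1}(n)=\min\{s\ge0:B_h(s)\ge n\}.$$
Thus $A_1(s)=2^s$ and $B_1(s)=2^{2^s}$, and $\alpha_2,\alpha_3,\alpha_4$ are $\lceil\log n\rceil$, $\lceil\log\log n\rceil$, $\log^*n$.

By induction on $h\ge1$, both $A_h$ and $B_h$ at least double when their argument grows by one, so both are at least $2^s\ge 2s$ at $s$. We assume $n\ge3$ throughout. Then, for $k\ge2$,
$$1\le\alpha_k(n)\le\lceil\log n\rceil,\qquad \alpha_k(2n)\le\alpha_k(n)+1.\tag{1}$$

**Theorem 1** (Solomon [So]). *Fix $d$ and $\varepsilon>0$. Given a set $S$ of $n$ points in $\mathbb R^d$ and any $k\ge2$, one can compute in $O(n\log n)$ time a graph on $S$ with $O(n\alpha_k(n))$ edges in which any two points $p,q$ are joined by a path with at most $k$ edges and length at most $(1+\varepsilon)|pq|$. The implied constants do not depend on $k$.*

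As in [So], the algorithm is deterministic and works in the algebraic computation-tree model.

For a tree $T$, let $T[u,v]$ be the path from $u$ to $v$. A *$k$-hop shortcutting* of $T$ is a graph on $V(T)$ in which any $u,v$ are joined by a path with at most $k$ edges whose vertices form a subsequence of $T[u,v]$. It is a 1-spanner of the tree metric for every choice of edge weights.

**Theorem 2** (Solomon [So]). *For every $k\ge2$, every $n$-vertex tree has a $k$-hop shortcutting with $O(n\alpha_k(n))$ edges, computable in $O(n\alpha_k(n))$ time. The implied constants are absolute.*

Solomon states this for rooted trees with $n$ required vertices in which every other vertex has at least two children. Such trees have fewer than $2n$ vertices, so that version follows by (1). The lower bounds discussed in [So] are separate results and are not treated here.

### Previous proofs

The inverse-Ackermann tradeoff is due to Yao [Y] for paths and to Chazelle [Ch], Alon and Schieber [AS], and Bodlaender, Tel and Santoro [BTS] for trees. Arya et al. [ADMSS] transferred it to $\mathbb R^d$ with their Dumbbell Theorem; see also [NS].

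The standard construction chooses a separator, joins vertices to the separator vertices bordering their component, and recurses with $k-2$ hops on the separator and $k$ hops on each component. Its direct analysis loses a factor that grows with $k$, even on a path [AS]. Solomon obtains uniform constants by combining a tight separator bound, Steiner vertices that are pruned in every recursive call, and a modified hierarchy $\alpha'_k$. Comparing $\alpha'_k$ with $\alpha_k$ takes several further double inductions.

Kahalon et al. [KLMS] build on Solomon's construction. The shortest recent presentations I know [BM, LMST] replace pruning by a separator lemma of Filtser and Le [FL]. They keep the double recursion and analyse other parameters, such as lightness and treewidth.

### What is new

The contribution is the proof of Theorem 2 in Section 2. It separates the problem into a statement about trees that involves no Ackermann function and a statement about integers that does not involve the input tree.

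The construction has no recursive calls on subtrees, no separator lemma, no Steiner vertices or pruning, and no modified hierarchy. There is no size or time recurrence to solve, and the algorithm never evaluates $\alpha_k$. For even $k\ge4$ it gives $2n\alpha_k(n)+O(n)$ edges, compared with the bound $4n\alpha_k(n)+O(n)$ in [So], though our linear term is larger.

The contraction is the rake-and-compress process of Miller and Reif [MR]. Edges to boundary vertices, and cliques for $k=3$, come from the classical constructions above. Letting the current integer set the next number of iterations is a standard source of Ackermann growth, as in [KS].

Theorem 1 follows at once from Theorem 2 and the Dumbbell Theorem, which [So] cites as a black box. Since the proof of that theorem occupies a chapter of [NS], Section 3 gives a short proof of the part we need.

## 2. Trees

### 2.1 Contract once

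Let $T$ be a tree on a set $V$ of $n$ vertices. For $X\subseteq V$, let $T_X$ be the graph on $X$ in which $x,y$ are adjacent when no interior vertex of $T[x,y]$ lies in $X$.

**Lemma 3.** *In $O(n)$ time one can compute sets $V=V_0\supsetneq V_1\supsetneq\dots\supsetneq V_L\supsetneq V_{L+1}=\emptyset$ and graphs $T_i=T_{V_i}$ such that, for $0\le i\le L$:*

1. *$T_i$ is a tree whose maximum degree is at most that of $T$;*
2. *$V_i\setminus V_{i+1}$ is independent in $T_i$;*
3. *$|V_i|\le(3/4)^i n$.*

*Proof.* At least half the vertices of the tree $T_i$ have degree at most 2. Properly two-colour $T_i$, and remove those low-degree vertices that have the colour more common among them. This removes an independent set of at least $|V_i|/4$ vertices and defines $V_{i+1}$.

Removing a vertex $z$ from $X$ changes $T_X$ by deleting $z$ and making its neighbours pairwise adjacent. If $z$ has degree at most 2, this just deletes $z$ or replaces a two-edge path by one edge. A tree therefore stays a tree or becomes empty, and no degree increases. Round $i$ takes $O(|V_i|)$ time, and these times sum to $O(n)$. ∎

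In particular, $L\le\log_{4/3}n$ and $L<n$. For $x,y\in V_i$, the path $T_i[x,y]$ consists of the vertices of $V_i$ on $T[x,y]$, because consecutive such vertices are adjacent in $T_i$.

The *rank* of $v$ is the largest $i$ with $v\in V_i$. A *$j$-portal* of $v$ is a vertex $x\in V_j$ that is the only vertex of $V_j$ on $T[v,x]$. We need two facts.

**(R)** *Every path of $T$ has a unique vertex of maximum rank.* Otherwise, two successive vertices of the maximum rank $j$ would be adjacent in $T_j$, contradicting independence.

**(P)** *Every vertex $v$ has at most two $j$-portals.* Any two of them, $x$ and $y$, are adjacent in $T_j$, since $T[x,y]\subseteq T[x,v]\cup T[v,y]$. The tree $T_j$ has no triangle.

### 2.2 Link the levels

For $i\le j$, let $\mathrm{Link}(i,j)$ be the set of edges joining each $v\in V_i\setminus V_j$ to its $j$-portals. By (P), it has at most $2|V_i|$ edges, **however large $j$ is**. The portals of $v$ are the neighbours in $T_i$ of the component of $T_i-V_j$ containing $v$. One traversal of $T_i$ therefore computes $\mathrm{Link}(i,j)$ in $O(|V_i|)$ time.

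A *schedule* is a tree on the levels $\{0,\dots,L\}$, rooted at $0$, in which each $j\ge1$ has a parent $\pi(j)<j$. Let $\mathrm{ch}(i)$ be the number of children of $i$.

**Lemma 4.** *If a schedule has depth at most $h$, then $\bigcup_{j=1}^L\mathrm{Link}(\pi(j),j)$ is a $2h$-hop shortcutting of $T$. It has at most*
$$2n\sum_{i=0}^{L}\mathrm{ch}(i)\,(3/4)^i\tag{2}$$
*edges and is computed in time proportional to this bound.*

*Proof.* The size and time bounds follow by summing over the links.

Given $u,v$, let $w$ be the unique vertex of maximum rank on $T[u,v]$, and let $j$ be its rank. Let $0=j_0<\dots<j_t=j$ be the path to $j$ in the schedule, so $t\le h$. Let $x_r$ be the first vertex of $V_{j_r}$ on $T[u,w]$.

Then $x_0=u$ and $x_t=w$, and the $x_r$ occur in order because the sets $V_i$ are nested. Each $x_r$ is a $j_r$-portal of $x_{r-1}$. So these two vertices either coincide or are joined in $\mathrm{Link}(j_{r-1},j_r)$. Thus $u$ reaches $w$ in at most $h$ hops along $T[u,w]$. The same holds for $v$. ∎

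### 2.3 Choose the schedule

Put $b(i)=5\cdot2^{\lfloor i/5\rfloor}$. Since $(3/4)^5<1/4$, grouping the terms in fives gives
$$\sum_{i\ge0}b(i)(3/4)^i\le\sum_{a\ge0}25\cdot2^a\,4^{-a}=50.\tag{3}$$
So we can afford $b(i)$ children for every level $i\ge1$, whatever the depth. We use this allowance greedily.

> Grow a tree depth-first, numbering its nodes $0,1,2,\dots$ in preorder. The root has infinitely many children. Every other node $i$ of depth less than $h$ has $b(i)$ children. Nodes of depth $h$ are leaves. The schedule consists of the nodes $0,\dots,L$.

Every subtree below the root is finite, so the numbering is well defined. Stopping at node $L$ generates the schedule in $O(L)$ steps.

**Lemma 5.** *For $h\ge2$, the root of this schedule has at most $\alpha_{2h}(n)+1$ children.*

*Proof.* Work in the infinite tree. The *height* of a node is $h$ minus its depth. For $i\ge1$, let $\mathrm{next}(i)$ be the first number after the subtree of $i$. We claim that, for integers $1\le g<h$ and $a\ge1$:

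- (i) If $i\ge5a$ has height $g$, then $\mathrm{next}(i)\ge5A_g(a)$.
- (ii) If $5\le i_1<\dots<i_a$ are consecutive siblings of height $g$, then $\mathrm{next}(i_a)\ge5A_{g+1}(a)$.

Statement (i) holds for $g=1$ because $b(i)\ge5\cdot2^a$. Statement (i) implies (ii): since $i_{r+1}=\mathrm{next}(i_r)$, applying it $a$ times gives
$$\mathrm{next}(i_a)\ge5A_g^{(a)}(1)=5A_{g+1}(a).$$
Finally, (ii) for $g$ implies (i) for $g+1$, because an internal node $i\ge5a$ has at least $a$ children, all numbered above 5. This proves the claim.

Node 1 has five children, so the root's second child is numbered above 5. Apply (ii), with $g=h-1$ and $a=\alpha_{2h}(n)$, to the $a$ children of the root that follow its first child. Every later child has number at least $5A_h(a)\ge5n>L$. ∎

**Proof of Theorem 2 for even $k=2h$.** Apply Lemma 4 to this schedule. If $h\ge2$, then by (3) and Lemma 5 the bound (2) is at most
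$$2n\bigl(\alpha_k(n)+51\bigr).$$
If $h=1$, the schedule is a star and (2) equals $2nL=O(n\alpha_2(n))$. ∎

### 2.4 Odd $k$

**The case $k=2h+1\ge5$.** We use the $2h$-hop construction. It suffices to show that
$$B_h(s)\le A_h(2s+2)\qquad(h\ge2,\ s\ge0),\tag{4}$$
because then $\alpha_{2h}(n)\le2\alpha_{2h+1}(n)+2$.

Suppose that $B_{h-1}(x)\le A_{h-1}(A_{h-1}(x))$ for all $x\ge4$. For $h=2$ this holds with equality. Since $A_h(2)\ge4$,
$$B_h(s)\le B_{h-1}^{(s)}(4)\le A_{h-1}^{(2s)}(4)\le A_{h-1}^{(2s)}(A_h(2))=A_h(2s+2).$$
For $s\ge4$ we have $2s+2\le2^s\le A_h(s)$, so $B_h(s)\le A_h(A_h(s))$. The supposition thus passes to the next $h$, proving (4).

**The case $k=3$.** First replace each vertex of degree $D>3$ by a path of $D$ copies, each taking one incident edge. This at most doubles $n$, and identifying the copies turns a shortcutting of the new tree into one of the old. So assume the maximum degree is at most 3.

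For $i\le j$, a subtree of $T_i$ whose ranks are all below $j$ has fewer than $3^{j-i}$ vertices. For $j=i$ it is empty. For $j>i$ it has at most one vertex of rank $j-1$, by (R). Deleting that vertex leaves at most three subtrees, to which induction on $j$ applies.

Cover the levels by consecutive intervals $[i,j)$ with $j=i+\lfloor i/4\rfloor+1$, starting at $i=0$. There are $O(1+\log L)=O(\alpha_3(n))$ intervals. For each, take $\mathrm{Link}(0,i)$ and a clique on every component of $T_i-V_j$, where $V_j=\emptyset$ for $j>L$. Since $3^{1/4}<4/3$, these cliques have at most
$$|V_i|\,3^{j-i}\le n(3/4)^i\,3^{i/4+1}\le3n$$
edges. Each interval therefore costs $O(n)$ edges and time.

Given $u,v$, let $[i,j)$ contain the maximum rank on $T[u,v]$. The first and last vertices $x,y$ of $V_i$ on this path lie in one component of $T_i-V_j$. They are $i$-portals of $u$ and $v$, respectively. So $u,x,y,v$, with repetitions omitted, is the required path. This completes the proof of Theorem 2. ∎

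## 3. Points in $\mathbb R^d$

A *tree over $S$* is a tree whose nodes are located at points of $S$, with one designated leaf at each point. Several nodes may share a location. Edges have their Euclidean lengths, and $D_T$ denotes distance along the tree.

**Lemma 6** (tree cover; Arya et al. [ADMSS]). *For fixed $d$ and $\varepsilon>0$, one can compute in $O(n\log n)$ time $O(1)$ trees over $S$, each with $O(n)$ nodes, such that any $p,q\in S$ satisfy $D_T(p,q)\le(1+\varepsilon)|pq|$ in one of the trees.*

**Proof of Theorem 1.** Apply Theorem 2 to each tree, map nodes to their locations, and take the union. Loops are discarded and duplicate edges are removed by radix sort. By (1), this gives $O(n\alpha_k(n))$ edges in $O(n\log n)$ total time. By the triangle inequality, a path through a subsequence of $T[p,q]$ has Euclidean length at most $D_T(p,q)$. ∎

A reader who accepts Lemma 6, as [So] does, can stop here. The proof below combines the grouping of well-separated pairs from [ADMSS] with bottom-up merging in the style of [BFN, KLMS]. A construction with better dependence on $\varepsilon$ appears in [CCLMST].

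We use one published result.

**Well-separated pair decomposition** (Callahan and Kosaraju [CK]; see [NS, Chapter 9]). *For fixed $d$ and $\delta>0$, one can compute in $O(n\log n)$ time, in the algebraic computation-tree model, a full binary tree $W$ with leaf set $S$ and $O(n)$ pairs $(P,Q)$ of its nodes with the following properties. Identifying each node with the set of points below it:*

- *$P$ and $Q$ are disjoint, and each has diameter at most $\delta\cdot\mathrm{dist}(P,Q)$;*
- *any two distinct points lie on opposite sides of some pair.*

**Proof of Lemma 6.** Assume $\varepsilon\le1$ and put $\delta=\varepsilon/44$. Choose a representative $r(P)\in P$ for each node $P$ of $W$. A pair $(P,Q)$ has *anchor* $r(P)$ and *length* $|r(P)r(Q)|$.

*Grouping the pairs.* Sort the pairs by length. Repeatedly take the smallest remaining length $s$ and put all pairs with length in $[s,2s)$ into a new bucket. These pairs have *scale* $s$.

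Within each scale $s$, bucket the anchors by each coordinate separately in the same way: take the smallest remaining value $x$, and form a bucket from the values in $[x,x+\delta s/d)$. In every bucketing, number the buckets consecutively. This takes $O(n\log n)$ time and needs no floor function.

Each pair now has $d+1$ indices. A *group* $G$ consists of all pairs with the same indices. Its *centre* is one of its anchors, and $U_G$ is the union of both sides of all its pairs. Its *colour* consists of its scale index modulo $\lceil\log(1/\delta)\rceil$ and its coordinate indices modulo $M=\lceil8d/\delta\rceil$. There are $O(\varepsilon^{-d}\log(2/\varepsilon))=O(1)$ colours.

For a group $G$ with scale $s$ and centre $c$, we have two facts.

**(a)** *If $(P,Q)\in G$, $p\in P$ and $q\in Q$, then $|pc|\le3\delta s$, $|qc|\le3s$ and $|pq|\ge s/2$.* Indeed, the anchor is within $\delta s$ of $c$, both sides have diameter at most $2\delta s$, and the length lies in $[s,2s)$.

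**(b)** *If another group of the same colour has scale $s'\le s$ and centre $c'$, then $s'\le\delta s$ or $|cc'|>7s$.* If the scales differ, their indices differ by at least $\log(1/\delta)$, and successive scales at least double. If the scales agree, some coordinate index differs by at least $M$, so $|cc'|>(M-1)\delta s/d\ge7s$.

*One tree per colour.* Start with the points of $S$ as isolated leaves, and process the groups of the colour by nondecreasing scale. For each group $G$, create a node $G$ at its centre and make it the parent of the root of every current tree with a leaf in $U_G$. At the end, attach all remaining roots to a new node at any point of $S$. The resulting tree $T$ has $O(n)$ nodes.

We claim that if $p\in U_G$, and $x$ is a leaf in the same tree as $p$ just before $G$ is processed, then
$$D_T(x,G)\le|pc|+8\delta s.\tag{5}$$
By (a), this implies that every leaf below $G$ is within tree distance $4s$ of $G$.

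We prove (5) by induction along the processing order. It is clear if the tree containing $p$ is a single leaf. Otherwise its root is an earlier group $G'$, with scale $s'\le s$ and centre $c'$. By induction, $D_T(x,G')\le4s'$ and $|pc'|\le D_T(p,G')\le4s'$. Hence
$$|c'c|\le4s'+|pc|\le7s.$$
Now (b) forces $s'\le\delta s$, so $D_T(x,G)=D_T(x,G')+|c'c|\le|pc|+8\delta s$.

*Stretch.* Name two distinct points $p,q$ so that $p\in P$ and $q\in Q$ for a pair in some group $G$. In the tree of that group's colour, apply (5) to each of the two points, and then use (a):
$$D_T(p,q)\le|pc|+|qc|+16\delta s\le|pq|+2|pc|+16\delta s\le|pq|+22\delta s\le(1+\varepsilon)|pq|.$$

*Time.* For each colour, keep the leaf sets and roots of the current trees in a union–find structure, and start with all nodes of $W$ unmarked. To process $G$, *visit* both sides of each of its pairs. A visit to a node $P$ works as follows.

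- If $P$ is a leaf or is marked, find the root of the tree containing $r(P)$ and attach it to $G$, unless it is already $G$.
- Otherwise, visit both children of $P$ and then mark $P$.

All points of a marked node lie in one current tree, so this attaches exactly the required trees. Each node is marked at most once per colour. There are therefore $O(n)$ visits per colour, each costing $O(\log n)$ with union by size. ∎
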